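\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf On signed $t$-wise uniform families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed $t$-design in the symmetric group $S_n$ is a set of permutations with real weights, possibly negative, which sends each ordered $t$-tuple of distinct points to each such tuple with the same nonzero total weight. For fixed $t$, such a set has at least $(1-o(1))n^t$ elements, and a dimension count gives one with $O(n^{2t})$ elements. We construct, for every $n$, a signed $t$-design with
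$$O\big(n^{t+\lfloor t/4\rfloor}(\log n)^{2t}\big)$$
elements. This determines the optimal exponent for $t\leq 3$ and removes at least three quarters of the gap between the two exponents for every $t$. Equivalently, the mean of an unknown function of degree $t$ on $S_n$ can be found exactly from this many of its values. The proof expands the averaging idempotent of $S_n$ over set partitions and regroups the expansion along a binary tree.
\end{abstract}

\section{Introduction}\label{int}

Let $V=\Q^n$ be the permutation module of $S_n$. The centralizer of the diagonal action of $S_n$ on $V^{\otimes t}$ is a quotient of the partition algebra \cite{J94,HR05}, and so its dimension is bounded in terms of $t$. The image of the group algebra $\Q[S_n]$ is much larger: its dimension is $(1+o(1))n^{2t}/t!$ for fixed $t$. This image contains the projection onto the invariants, which is the action of
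$$J_n=\frac{1}{n!}\sum_{g\in S_n}g.$$
How many permutations are needed to express this one operator?

A set of permutations whose average acts on $V^{\otimes t}$ as $J_n$ does is called $t$-wise uniform. It has at least $n(n-1)\cdots(n-t+1)$ elements. This bound is attained by a cyclic group for $t=1$, by $AGL_1(q)$ for $t=2$ and $n=q$, and by $PGL_2(q)$ for $t=3$ and $n=q+1$, where $q$ is a prime power. For $t\geq 4$ and $n\geq 25$, the only $t$-transitive groups are $A_n$ and $S_n$. Finucane, Peled and Yaari \cite{FPY15} gave a recursive construction of $t$-wise uniform sets of exponential size, and Kuperberg, Lovett and Peled \cite{KLP17} proved that there are such sets of size at most $(cn)^{ct}$, for an absolute constant $c$. When unequal probabilities are allowed, the dimension count above shows that $O(n^{2t})$ permutations suffice; see Alon and Lovett \cite{AL13}.

Allowing negative weights as well is the classical linear relaxation of a design problem. For block designs it goes back to Graver and Jurkat \cite{GJ73} and to Wilson \cite{W73}. For symmetric product measures, the sparse grids of Smolyak \cite{S63} give signed cubature formulas with far fewer nodes than equations \cite{NR99}, and Dillon \cite{D25} found the order of magnitude of the smallest signed spherical designs of fixed strength. These constructions use the freedom to vary the coordinates of a node separately, which the entries of a permutation matrix do not have. To our knowledge, no bound of the form $n^{(2-\varepsilon)t}$, with $\varepsilon>0$ independent of $t$, was known for $S_n$, with or without negative weights.

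\begin{definition}\label{def}
An element $a=\sum_g a_g\,g$ of $\Q[S_n]$ is a signed $t$-design if
$$\sum_{g:\;g(x_1)=y_1,\ldots,g(x_t)=y_t}a_g=\frac{1}{n(n-1)\cdots(n-t+1)}$$
for all distinct $x_1,\ldots,x_t$ and all distinct $y_1,\ldots,y_t$. We write $N_t(n)$ for the least number of nonzero coefficients of a signed $t$-design.
\end{definition}

Real weights give the same minimum, because the equations are rational. We prove the following.
\begin{enumerate}[(a)]
\item For signed designs:
\begin{enumerate}[(i)]
\item The bound $N_t(n)=O\big(n^{t+\lfloor t/4\rfloor}(\log n)^{2t}\big)$ for every fixed $t$, by an explicit construction (Theorem \ref{main}).
\item The equality $N_t(n)=n^{t+o(1)}$ for $t\leq 3$, with no arithmetic condition on $n$ (Corollary \ref{three}).
\item The same bounds for the number of evaluations needed to compute exactly the mean of a function of degree $t$ on $S_n$ (Corollary \ref{query}).
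\end{enumerate}
\item For the group algebra:
\begin{enumerate}[(i)]
\item An expansion of $J_n$, as an operator on $V^{\otimes t}$, in products of antisymmetrizers indexed by the set partitions of rank at most $t$ (Theorem \ref{exp}).
\item A regrouping of this expansion into products of elements with disjoint sets of moved points (Theorem \ref{fact}).
\end{enumerate}
\end{enumerate}

Two questions are left open. For $t\geq 4$ we do not know the true exponent of $N_t(n)$, which lies between $t$ and $t+\lfloor t/4\rfloor$. Also, our weights have both signs, so we obtain no new upper bound for probability distributions. What follows for them is that a lower bound with exponent greater than $t+\lfloor t/4\rfloor$ would have to use the positivity of the weights.

The expansion in (b)(i) involves about $n^{2t}$ permutations, each of which moves at most $2t$ points. We replace large groups of these terms by a few permutations which move many points. The groups are chosen to live on disjoint subsets, so that the replacements can be combined by Smolyak's method. Splitting the tuples of distinct points into few product sets is in the spirit of Alon's decomposition of the complete hypergraph \cite{A86}. For a group of rank at most three, the replacement comes from $AGL_1(q)$ and $PGL_2(q)$ and loses nothing. A connected group of rank $\rho\geq 4$ costs $n^{\rho+1}$ in place of $n^{\rho}$, which accounts for the term $\lfloor t/4\rfloor$.

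Section \ref{pre} fixes the notion of degree and recalls Smolyak's construction in the form we need. The expansion of $J_n$ is proved in Section \ref{sexp}, and its terms of rank at most three are treated in Section \ref{low}. In Section \ref{dya} we group the set partitions along a binary tree and count the groups. Section \ref{des} contains the proof of the main theorem and its corollaries.

\medskip
\noindent{\bf Conventions:}
\begin{enumerate}[(i)]
\item The integer $t\geq 1$ is fixed, $n\geq\max(t,2)$, and the constants in $O(\cdot)$ depend only on $t$.
\item We put $[n]=\{0,1,\ldots,n-1\}$ and $(u)_k=u(u-1)\cdots(u-k+1)$.
\item The symmetric group of a finite set $U$ is $S_U$. For $U\subseteq U'$, we regard $S_U$ as a subgroup of $S_{U'}$. In a product $gh$, the permutation $h$ acts first.
\item We put $\varphi(s)=s+\lfloor s/4\rfloor$. This function is increasing and satisfies $\varphi(s)+\varphi(s')\leq\varphi(s+s')$.
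\end{enumerate}

\section{Preliminaries}\label{pre}

The material in this section is standard. Proofs are included because we use it for group algebras.

\subsection{Functions of bounded degree}

A \emph{partial injection} $p$ of $U$ is a set of arrows $x\to y$ between points of $U$, with distinct tails and distinct heads. Let $\one_p(g)$ be $1$ if $g(x)=y$ for every arrow $x\to y$ of $p$, and $0$ otherwise. A function on $S_U$ has \emph{degree at most $s$} if it is a linear combination of functions $\one_p$ with $|p|\leq s$. These are the linear combinations of the matrix entries of the action on the $s$-th tensor power of the permutation module; see also \cite{EFP11}.

For $a=\sum_g a_g\,g\in\Q[S_U]$, put $a(F)=\sum_g a_gF(g)$. We write
$$a\equiv_s b$$
if $a(F)=b(F)$ for all $F$ of degree at most $s$. Enlarging $U$ does not change this relation: for a partial injection $p$ of a larger set, the restriction of $\one_p$ to $S_U$ is either zero or $\one_{p'}$ for a partial injection $p'\subseteq p$ of $U$. By summing the equations of Definition \ref{def} over some of the $y_i$, we see that $a$ is a signed $t$-design if and only if $a\equiv_t J_n$.

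\begin{definition}
An element $a\in\Q[S_U]$ has order at least $k$ if $a(\one_p)=0$ whenever $|p|<k$. The cost $c_s(a;U)$ is the least number of nonzero coefficients of an element $b\in\Q[S_U]$ with $b\equiv_s a$.
\end{definition}

The cost is subadditive in $a$, nondecreasing in $s$ and nonincreasing in $U$. If $a$ has order at least $k$, then $c_s(a;U)=0$ for $s<k$. In this notation, $N_t(n)=c_t(J_n;[n])$.

\subsection{Smolyak's construction}

\begin{lemma}\label{prod}
Let $U_1,\ldots,U_m$ be disjoint sets with union $U$, and let $a_i\in\Q[S_{U_i}]$.
\begin{enumerate}[(a)]
\item If each $a_i$ has order at least $k_i$, then $a_1\cdots a_m$ has order at least $k_1+\cdots+k_m$.
\item If $a_1$ has order at least $k$ and $b\in\Q[S_{U_2}]$ satisfies $b\equiv_s a_2$, then $a_1b\equiv_{k+s}a_1a_2$.
\item For every $s\geq 0$,
$$c_s(a_1\cdots a_m;U)\leq 2^m\sum_{s_1+\cdots+s_m\leq s}\;\prod_{i=1}^m c_{s_i}(a_i;U_i).$$
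\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a partial injection $p$ of $U$, let $p_i$ consist of its arrows with tail in $U_i$. For $g_i\in S_{U_i}$ we have $\one_p(g_1\cdots g_m)=\prod_i\one_{p_i}(g_i)$. Hence $(a_1\cdots a_m)(\one_p)=\prod_i a_i(\one_{p_i})$. If $|p|<\sum_i k_i$, then $|p_i|<k_i$ for some $i$, and that factor is zero.

(b) The element $b-a_2$ has order at least $s+1$. Apply (a).

(c) For $0\leq j\leq s$, choose $b_i^{(j)}\equiv_j a_i$ in $\Q[S_{U_i}]$ with $c_j(a_i;U_i)$ nonzero coefficients, and put $b_i^{(-1)}=0$. Then $d_i^{(j)}=b_i^{(j)}-b_i^{(j-1)}$ has order at least $j$ and has at most $2c_j(a_i;U_i)$ nonzero coefficients. Moreover,
$$a_i=d_i^{(0)}+\cdots+d_i^{(s)}+\big(a_i-b_i^{(s)}\big),$$
where the last term has order at least $s+1$. Multiplying out and using (a), we obtain
$$a_1\cdots a_m\equiv_s\sum_{s_1+\cdots+s_m\leq s}d_1^{(s_1)}\cdots d_m^{(s_m)},$$
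and the bound follows.
\end{proof}

\section{Set partitions and the averaging idempotent}\label{sexp}

Let $\sigma$ be a set partition of $U$. Its blocks with at least two elements are called its \emph{parts}, and we identify $\sigma$ with the set of its parts. The \emph{rank} of $\sigma$ is
$$\rk\sigma=\sum_{B\in\sigma}(|B|-1).$$
The parts of a partition of rank $k$ contain at most $2k$ points altogether. Define
$$\Alt_B=\sum_{g\in S_B}\sgn(g)\,g,\qquad A_\sigma=\prod_{B\in\sigma}\Alt_B,\qquad Y_k(U)=\sum_{\rk\sigma=k}A_\sigma,$$
where the last sum is over set partitions of $U$. Thus $Y_0(U)=1$, and $Y_k(U)$ has $O(|U|^{2k})$ nonzero coefficients for bounded $k$. Let $J_U$ be the average of the elements of $S_U$.

The arrows of a partial injection $p$ of $U$ form directed paths and directed cycles, where a loop counts as a cycle and an isolated point counts as a path. We call $p$ \emph{acyclic} if it has no cycle. In that case the vertex sets of its paths form a set partition $\sigma_p$ of $U$, of rank $|p|$. The decomposition into paths and cycles is also used in the study of permutation statistics in \cite{HR22}.

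\begin{lemma}\label{dual}
\begin{enumerate}[(a)]
\item The functions $\one_p$, with $p$ acyclic and $|p|\leq s$, span the functions of degree at most $s$.
\item If $p$ is acyclic, then $A_\sigma(\one_p)=(-1)^{|p|}$ for $\sigma=\sigma_p$, and $A_\sigma(\one_p)=0$ otherwise.
\item The element $A_\sigma$ has order at least $\rk\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $p$ has a cycle, and obtain $p'$ by deleting an arrow $x\to y$ of that cycle. Then
$$\one_p=\one_{p'}-\sum_{z}\one_{p'\cup\{x\to z\}},$$
where $z$ runs over the points other than $y$ which are not heads of arrows of $p'$. The path of $p'$ which ends at $x$ starts at $y$, and each such $z$ starts a different path. Thus all partial injections on the right have fewer cycles than $p$ and at most $|p|$ arrows. Induction on the number of cycles proves (a).

(b) The number $A_\sigma(\one_p)$ is the sum of the signs of the permutations which extend $p$ and preserve every block of $\sigma$. There are none unless every path of $p$ lies in a block. If some block contains two paths, let $x$ and $x'$ be their last points. Neither is the tail of an arrow, so $g\mapsto g\,(x\,x')$ is a sign-reversing involution on these permutations, and the sum is zero. The remaining case is $\sigma=\sigma_p$. Here the only permutation is the one which closes each path into a cycle, and its sign is $(-1)^{|p|}$.

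(c) This follows from (a) and (b).
\end{proof}

\begin{thm}\label{exp}
Let $|U|=u$ and $0\leq s\leq u$. Then
\begin{equation}\label{J}
J_U\equiv_s\sum_{k=0}^{s}\frac{(-1)^k}{(u)_k}\,Y_k(U).
\end{equation}
\end{thm}

\begin{proof}
Let $p$ be acyclic with $|p|\leq s$. By Lemma \ref{dual}(b), the right side takes the value $1/(u)_{|p|}$ on $\one_p$, and so does $J_U$. Lemma \ref{dual}(a) completes the proof.
\end{proof}

\begin{example}\label{ex2}
We have $Y_1(U)=\sum_\tau(1-\tau)$, where $\tau$ runs over the transpositions. Also,
$$Y_2(U)=D(U)+\sum_{|B|=3}\Alt_B,\qquad D(U)=\sum_{\{\tau,\tau'\}}(1-\tau)(1-\tau'),$$
where the last sum is over unordered pairs of disjoint transpositions. Let $u\geq 4$. On the irreducible modules labelled $(u)$, $(u-1,1)$, $(u-2,2)$ and $(u-2,1,1)$, the element $Y_1(U)$ acts by $0$, $u$, $2(u-1)$ and $2u$, and $Y_2(U)$ acts by $0$, $0$, $(u-1)(u-2)$ and $u(u-1)$. So for $s=2$ the right side of (\ref{J}) acts by $1,0,0,0$.
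\end{example}

\section{Set partitions of rank at most three}\label{low}

A \emph{matching} $M$ is a set of disjoint transpositions. Let $g_M$ be their product, and let $e_i(M)$ be the $i$-th elementary symmetric polynomial in the commuting elements $1-\tau$, for $\tau\in M$. By Lemma \ref{prod}(a), $e_i(M)$ has order at least $i$. We have
$$g_M=\sum_i(-1)^ie_i(M),\qquad \sum_{\tau\in M}g_{M\setminus\{\tau\}}=\sum_i(-1)^i(|M|-i)\,e_i(M).$$
It follows that
\begin{align}
e_1(M)&\equiv_1 1-g_M,\label{m1}\\
e_2(M)&\equiv_2 g_M-1+e_1(M),\label{m2}\\
e_2(M)&\equiv_3 \sum_{\tau\in M}g_{M\setminus\{\tau\}}-(|M|-3)\,g_M-3+2e_1(M).\label{m3}
\end{align}
The matchings in part (b) of the next lemma are the classical ones formed by the concurrent chords of a conic; compare \cite{C76}.

\begin{lemma}\label{any}
Let $U$ be any set with $u\geq 1$ elements. Then:
\begin{enumerate}[(a)]
\item $c_1(Y_1(U);U)=O(u)$;
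\item $c_3(D(U);U)=O(u^3)$ and $c_3(Y_2(U);U)=O(u^3)$;
\item $c_4(Y_3(U);U)=O(u^5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Identify $U$ with $\Z/u\Z$. For each $z$, the transpositions $(x\,y)$ with $x+y=z$ form a matching $M_z$, and $Y_1(U)=\sum_z e_1(M_z)$. Apply (\ref{m1}).

(b) Choose a power $q$ of $2$ with $u<q\leq 2u$, and identify $U$ with a set of points $(1:z:z^2)$ of the projective plane over $\F_q$. No three of them are collinear. For a point $P\notin U$ of the plane, let $M_P$ consist of the transpositions $(x\,y)$ such that the line $xy$ passes through $P$. This is a matching. The lines of two disjoint transpositions meet in exactly one point, and that point is not in $U$. Hence
$$D(U)=\sum_{P\notin U}e_2(M_P).$$
There are $O(u^2)$ points $P$, and the right side of (\ref{m3}) has $O(u)$ nonzero coefficients for each of them. This proves the first bound. The second follows, since $Y_2(U)-D(U)$ has $O(u^3)$ nonzero coefficients.

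(c) The partitions of rank $3$ whose parts contain at most five points contribute $O(u^5)$ permutations. The others consist of three pairs, and their contribution is
$$\frac13\sum_{\{x,y\}\subseteq U}\big(1-(x\,y)\big)\,D(U\setminus\{x,y\}).$$
Apply (b) and Lemma \ref{prod}(b) to each summand.
\end{proof}

It remains to treat $Y_2$ in degree $2$ and $Y_3$ in degree $3$. This is where the multiply transitive groups are used.

\begin{lemma}\label{pow}
Let $W\subseteq U$, where $q=|W|\geq 4$ is a power of $2$ and $|U\setminus W|\geq 2$. Then $c_2(Y_2(W);W)=O(q^2)$ and $c_3(Y_3(W);U)=O(q^3)$.
\end{lemma}

\begin{proof}
The average of an $s$-transitive subgroup of $S_X$ is $\equiv_s J_X$. We solve (\ref{J}) for its last term. For $|X|=q$ and $s=2$, the group $AGL_1(q)$ gives
\begin{equation}\label{agl}
c_2(Y_2(X);X)=O(q^2),
\end{equation}
because $Y_1(X)$ has $O(q^2)$ nonzero coefficients. This proves the first bound. For $|X|=q+1$ and $s=3$, the group $PGL_2(q)$ and Lemma \ref{any}(b) give
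\begin{equation}\label{pgl}
c_3(Y_3(X);X)=O(q^3).
\end{equation}
We now remove the extra point. If $x\notin X$, then sorting the partitions of $X\cup\{x\}$ by the block of $x$ gives
\begin{equation}\label{del}
Y_k(X)=Y_k(X\cup\{x\})-\sum_{\substack{B\subseteq X\\ 1\leq|B|\leq k}}\Alt_{B\cup\{x\}}\,Y_{k-|B|}(X\setminus B).
\end{equation}
Here $\Alt_{B\cup\{x\}}$ has order at least $|B|$. By Lemma \ref{prod}(b), the right side of (\ref{del}) is unchanged modulo $\equiv_k$ when $Y_{k-|B|}(X\setminus B)$ is replaced by an element which agrees with it in degree $k-|B|$ and moves no point of $B\cup\{x\}$.

First take $k=2$ and $|X|=q-1$. The first term of (\ref{del}) is covered by (\ref{agl}). There are $O(q)$ terms with $|B|=1$, each of cost $O(q)$ by Lemma \ref{any}(a), and $O(q^2)$ terms with $|B|=2$, each of cost $O(1)$. Thus
\begin{equation}\label{minus}
c_2(Y_2(X);X\cup\{x\})=O(q^2)\quad\text{for } |X|=q-1\text{ and any }x\notin X.
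\end{equation}
Next take $k=3$ and $X=W$, and choose distinct $x,x'\in U\setminus W$. The first term of (\ref{del}) is covered by (\ref{pgl}). For $|B|=1$, apply (\ref{minus}) to $W\setminus B$, with $x'$ as the extra point. For $|B|=2$, apply Lemma \ref{any}(a). The terms with $|B|=1,2,3$ then cost $O(q\cdot q^2)$, $O(q^2\cdot q)$ and $O(q^3)$ in total, respectively.
\end{proof}

\begin{thm}\label{base}
Let $|U|=mN$, where $1\leq m\leq 4$ and $N$ is a power of $2$. For $1\leq k\leq 3$ and all $s\geq 0$,
$$c_s(Y_k(U);U)=O\big(N^{\varphi(s)}\big).$$
\end{thm}

\begin{proof}
The cost is zero for $s<k$. If $\varphi(s)\geq 2k$, the element $Y_k(U)$ itself has few enough terms. This leaves
$$(k,s)=(1,1),\ (2,2),\ (2,3),\ (3,3),\ (3,4).$$
Lemma \ref{any} covers all of these except $k=s\in\{2,3\}$.

In these two cases we may assume $N\geq 512$. Cut $U$ into $R=128m$ pieces of size $N/128$. For $0\leq w\leq R$, let $P(w)$ be the average of $Y_k(W)$ over all unions $W$ of $w$ pieces. If the parts of $\sigma$ meet exactly $i$ pieces, then $A_\sigma$ enters this average with weight $(w)_i/(R)_i$. Since $i\leq 2k\leq 6$, the function $P$ is a polynomial in $w$ of degree at most $6$, with coefficients in $\Q[S_U]$. By Lagrange interpolation, $Y_k(U)=P(R)$ is a rational combination of
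$$P(1),\ P(2),\ P(4),\ P(8),\ P(16),\ P(32),\ P(64).$$
It is therefore a combination of boundedly many elements $Y_k(W)$, and every such $W$ satisfies the hypotheses of Lemma \ref{pow}.
\end{proof}

We need a connected version of Theorem \ref{base}. Let $\cS$ be a collection of disjoint sets, called \emph{cells}, with union $U_\cS$. Given a set partition of $U_\cS$, join two of its parts if some cell meets both. The connected components of the resulting graph are called \emph{clusters}. The \emph{cells of a cluster} are the cells which meet one of its parts. Distinct clusters have no cell in common.

A cluster of rank $\rho$ has at most $\rho+1$ cells. Indeed, list its parts so that each one after the first is joined to an earlier one. The first part $B$ meets at most $|B|$ cells, and each later part $B$ meets at most $|B|-1$ new cells.

For $k\geq 1$, let $K_k(\cS)$ be the sum of $A_\sigma$ over the partitions $\sigma$ of $U_\cS$ of rank $k$ which form a single cluster and meet every cell of $\cS$. It has order at least $k$.

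\begin{cor}\label{conn}
Suppose that $\cS$ consists of at most four cells, all of size $N$, where $N$ is a power of $2$. For $1\leq k\leq 3$ and $0\leq s\leq t$,
$$c_s(K_k(\cS);U_\cS)=O\big(N^{\varphi(s)}\big).$$
\end{cor}

\begin{proof}
Sorting the partitions by the cells and ranks of their clusters gives
$$Y_k(U_\cS)=\sum\;\prod_i K_{k_i}(\cS_i).$$
The sum is over the sets of pairs $(\cS_i,k_i)$ in which the $\cS_i$ are disjoint nonempty subsets of $\cS$ and the $k_i$ are positive with sum $k$. One term is $K_k(\cS)$, and in all the others every $\cS_i$ is a proper subset of $\cS$. By induction on $|\cS|$, Lemma \ref{prod}(c) and the superadditivity of $\varphi$, each of the other terms has cost $O(N^{\varphi(s)})$. The same holds for the left side by Theorem \ref{base}.
\end{proof}

\section{Dyadic decomposition of set partitions}\label{dya}

Put $L=\lceil\log_2 n\rceil$. For $0\leq j\leq L$, the \emph{cells of level $j$} are the nonempty sets
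$$[n]\cap\big[\,i2^{L-j},(i+1)2^{L-j}\big),\qquad i\in\Z.$$
Such a cell is \emph{full} if it has $2^{L-j}$ elements. Each level has at most one cell which is not full, and the cells of level $L$ are the single points.

A set partition $\sigma$ of $[n]$ has clusters at every level, and those of level $j+1$ refine those of level $j$. At level $L$, each cluster is a single part.

\begin{definition}
A cluster of level $j$ is called
\begin{enumerate}[(i)]
\item small, if its rank is at most $3$ and all its cells are full;
\item active, if it is not contained in a small cluster of a level less than $j$;
\item terminal, if it is active and either it is small or $j=L$.
\end{enumerate}
The record of a terminal cluster is the triple $(j,\cS,\rho)$ formed by its level, its set of cells and its rank. The type of $\sigma$ is the set of the records of its terminal clusters.
\end{definition}

Every part of $\sigma$ belongs to exactly one terminal cluster. To find it, follow the clusters containing the part until the first small one, or until level $L$.

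\begin{example}
Let $n=16$, and let $\sigma$ have the parts $\{0,4\}$, $\{1,8\}$, $\{10,12\}$ and $\{13,15\}$. At each of the levels $0$, $1$ and $2$ there is one cluster, of rank $4$. At level $3$ there are two clusters of rank $2$. The first has the cells $\{0,1\},\{4,5\},\{8,9\}$, and the second has the cells $\{10,11\},\{12,13\},\{14,15\}$. Both are terminal.
\end{example}

\begin{thm}\label{fact}
Let $T$ be the type of a set partition of $[n]$. The sets $U_\cS$, for $(j,\cS,\rho)\in T$, are pairwise disjoint, and
\begin{equation}\label{type}
\sum_{\sigma\text{ of type }T}A_\sigma=\prod_{(j,\cS,\rho)\in T}K_\rho(\cS).
\end{equation}
\end{thm}

\begin{proof}
Let $\sigma$ have type $T$, and let $C$ and $C'$ be distinct terminal clusters, of levels $j\leq j'$. At level $j$, the parts of $C'$ lie in a cluster other than $C$. The cells of that cluster are disjoint from those of $C$, and they contain the cells of $C'$. This proves the first assertion.

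Let $C$ have the record $(j,\cS,\rho)$. Form $\tilde\sigma$ by replacing $C$ with any partition $\tilde C$ occurring in $K_\rho(\cS)$. No other part of $\sigma$ meets $U_\cS$, so $\tilde\sigma$ is a set partition. We claim that it has type $T$.

At each level $i\leq j$, both $C$ and $\tilde C$ are connected, they meet the same cells, and they have the same rank. Hence the clusters of $\sigma$ and of $\tilde\sigma$ at these levels correspond to each other, with the same cells, ranks and inclusions. In particular, $\tilde C$ is terminal and has the record $(j,\cS,\rho)$. At each level $i>j$, the set $U_\cS$ is a union of cells, so the clusters formed by the parts outside $U_\cS$ are unchanged. This proves the claim.

Replacing the terminal clusters one at a time, we see that the partitions of type $T$ are exactly those obtained by choosing one term of $K_\rho(\cS)$ for each record. This is (\ref{type}).
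\end{proof}

We next count the types of the partitions of rank at most $t$. For each such type, fix a partition $\sigma$ of that type and label the points of its parts by $1,\ldots,h$, where $h\leq 2t$. A label is \emph{active at level $j$} if it lies in an active cluster of level $j$. The active labels fall into \emph{classes} according to the cell of level $j$ which contains them. The \emph{shape} of the type consists of the partition of $\{1,\ldots,h\}$ given by $\sigma$ and, for every level $j$, the following data:
\begin{enumerate}[(i)]
\item the set of active labels and its division into classes;
\item the class, if there is one, whose cell is not full.
\end{enumerate}
The shape does not record the positions of the cells. It does determine the active clusters as sets of labels, their ranks, their numbers of full cells, and which of them are terminal.

\begin{lemma}\label{count}
\begin{enumerate}[(a)]
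\item There are $O(L^{2t})$ shapes.
\item Fix a shape. For $0\leq j<L$, let $r_j$ be the total rank of the terminal clusters of level greater than $j$. The number of types of this shape is at most
$$\prod_{j=0}^{L-1}2^{\varphi(r_j)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Usually the data of level $j+1$ are obtained from those of level $j$ by deleting the terminal clusters. There are two exceptions: some class splits, or the class in the cell which is not full passes as a whole into a full cell. If we keep the deleted classes unchanged, the classes form a chain of refinements of a partition of $\{1,\ldots,h\}$. So the first exception occurs at no more than $2t-1$ levels. The second occurs at most once, since the subcells of a full cell are full. There are $O(L^{2t})$ choices for the exceptional levels, and $O(1)$ choices for the initial data and for the change at each exceptional level.

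(b) The type is determined by the shape together with the cell of every class at every level. There is only one cell of level $0$. Suppose that the cells of level $j<L$ are known, and consider a class in an active cluster which is not terminal.

If its cell is full, there are two ways to place it at level $j+1$, whether or not it splits. If its cell is not full, then that cell has either one subcell, or two subcells of which exactly one is full. In both cases the shape determines the placement. So the number of choices is at most $2^{f_j}$, where $f_j$ is the number of full cells of the active clusters of level $j$ which are not terminal.

Such a cluster is not small. Let its rank be $\rho$, so that it has at most $\rho+1$ cells. If $\rho\geq 4$, then $\rho+1\leq\varphi(\rho)$. If $\rho\leq 3$, then one of its cells is not full, and it has at most $\rho=\varphi(\rho)$ full cells. The ranks of these clusters add up to $r_j$. Hence $f_j\leq\varphi(r_j)$ by superadditivity.
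\end{proof}

\section{Signed designs in the symmetric group}\label{des}

\begin{thm}\label{main}
For every $t\geq 1$ and every $n\geq\max(t,2)$,
$$(n)_t\leq N_t(n)=O\big(n^{t+\lfloor t/4\rfloor}(\log n)^{2t}\big).$$
\end{thm}

\begin{proof}
In a signed $t$-design, each of the $(n)_t$ tuples of distinct points is the image of $(0,1,\ldots,t-1)$ under some permutation with nonzero weight. This gives the lower bound.

By Theorem \ref{exp}, it suffices for the upper bound to estimate $c_t(Y_k([n]);[n])$ for $1\leq k\leq t$. The type of a partition determines its rank. So $Y_k([n])$ is the sum of the products (\ref{type}) over the types of rank $k$.

Fix a shape. Let its terminal clusters have the levels $j_1,\ldots,j_m$ and the ranks $\rho_1,\ldots,\rho_m$, where $m\leq t$. Let $T$ be a type of this shape, with the records $(j_i,\cS_i,\rho_i)$. For $0\leq s\leq t$ we have
$$c_s\big(K_{\rho_i}(\cS_i);U_{\cS_i}\big)=O\big(2^{(L-j_i)\varphi(s)}\big).$$
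Indeed, if $j_i<L$, then the cluster is small and Corollary \ref{conn} applies with $N=2^{L-j_i}$. If $j_i=L$, then $K_{\rho_i}(\cS_i)$ is a single antisymmetrizer, with at most $(t+1)!$ terms. In both cases the cost is zero for $s<\rho_i$.

The sets $U_{\cS_i}$ are disjoint by Theorem \ref{fact}. By Lemma \ref{prod}(c), the cost of the product (\ref{type}) in degree $t$ is therefore
$$O\Big(\max\prod_{i=1}^m 2^{(L-j_i)\varphi(s_i)}\Big),$$
where the maximum is over the integers $s_i\geq\rho_i$ with $s_1+\cdots+s_m\leq t$. This bound depends only on the shape. Let $(s_i)$ attain the maximum. By Lemma \ref{count}(b), the total cost of all types of this shape is
$$O\Big(\prod_{j=0}^{L-1}2^{E_j}\Big),\qquad E_j=\varphi(r_j)+\sum_{i:\,j_i\leq j}\varphi(s_i).$$
Now $r_j=\sum_{i:\,j_i>j}\rho_i\leq\sum_{i:\,j_i>j}s_i$. As $\varphi$ is increasing and superadditive, it follows that
$$E_j\leq\varphi(s_1+\cdots+s_m)\leq\varphi(t)$$
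for every $j$. Since $2^L<2n$, each shape contributes $O(n^{\varphi(t)})$. Lemma \ref{count}(a) completes the proof.
\end{proof}

\begin{cor}\label{three}
For $t\leq 3$, we have $N_t(n)=n^{t+o(1)}$ as $n\to\infty$ through all integers.
\end{cor}

\begin{proof}
In this range $\lfloor t/4\rfloor=0$.
\end{proof}

\begin{cor}\label{query}
Consider deterministic algorithms which evaluate an unknown function $F\colon S_n\to\Q$ of degree at most $t$ at adaptively chosen permutations and return its exact mean. The least possible number of evaluations in the worst case is $N_t(n)$. In particular, $O\big(n^{t+\lfloor t/4\rfloor}(\log n)^{2t}\big)$ evaluations at permutations fixed in advance are enough.
\end{cor}

\begin{proof}
If $a$ is a signed $t$-design, then the mean of $F$ is $a(F)$. Conversely, let $X$ be the set of permutations at which an algorithm evaluates the zero function. The algorithm runs in the same way on every function of degree at most $t$ which vanishes on $X$, so every such function has mean zero. On the functions of degree at most $t$, the mean is therefore a linear combination of the evaluations at the elements of $X$. The coefficients form a signed $t$-design, and $|X|\geq N_t(n)$.
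\end{proof}

\begin{remark}
The proof of Theorem \ref{main} is constructive. The types are found by listing the $O(n^{2t})$ set partitions of rank at most $t$, and every replacement in Sections \ref{pre} and \ref{low} is given by an explicit formula with rational coefficients. For fixed $t$, the permutations and their weights can thus be listed deterministically in time polynomial in $n$. We have not tried to optimize the constants or the power of the logarithm.
\end{remark}

\end{document}
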